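\documentclass{amsart}

\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Punctured abelian varieties over cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime and let $A/\Q$ be an abelian variety with no non-zero
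rational point. Suppose that $\ell \nmid \#A(\F_p)$ for some prime
$p \equiv 1 \pmod{\ell}$ of good reduction. Siksek proved that $A-0$ has no
$S$-integral points over almost all cyclic fields of degree $\ell$, and bounded
the proportion of exceptions. We give a short proof of this theorem, with the
same bound, that uses neither complex analysis nor a Tauberian theorem.
\end{abstract}

\keywords{Integral points, abelian varieties, cyclic fields}
\subjclass[2020]{Primary 11G10, Secondary 11R45}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $L$, let $S$ be a set of
places of $L$, and let $\OO_{L,S}$ be the ring of $S$-integers. An element of
$(A-0)(\OO_{L,S})$ is a point of $A(L)$ that does not reduce to the origin
modulo any prime outside $S$. For an elliptic curve and finite $S$, Siegel's
theorem says that there are only finitely many such points. In any dimension,
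Siksek \cite[Theorem 1]{Siksek} found that a single totally ramified prime can
rule them out altogether.

\begin{thm}[Siksek]\label{thm:local}
Let $A$ be an abelian variety over a number field $K$, with $A(K)=0$ and with
good reduction at a prime $\fp$. Let $L/K$ be an extension of degree $m$ for
which
\begin{enumerate}[(i)]
\item $\fp\OO_L=\fP^m$ for a prime $\fP$ of $L$;
\item $m$ is coprime to $\#A(\F_\fp)$.
\end{enumerate}
Then every point of $A(L)$ reduces to $0$ modulo $\fP$. Hence
$(A-0)(\OO_{L,S})$ is empty whenever $\fP \notin S$.
\end{thm}

The main result of \cite{Siksek}, numbered Theorem 7 there, applies this
obstruction to cyclic fields. Fix a prime $\ell$ and a primitive $\ell$-th root
of unity $\zeta_\ell$. Given an abelian variety $A/\Q$, put
\[
k=\Q(\zeta_\ell), \qquad H=\Gal(k(A[\ell])/k),
\]
and let $\cC$ be the set of $\sigma \in H$ that fix no non-zero point of
$A[\ell]$. These are the $H_\ell(A)$ and $\cC_\ell(A)$ of \cite{Siksek}, since
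$k \subseteq \Q(A[\ell])$; that inclusion plays no part in our proof. Let
$\cF(X)$ be the set of cyclic extensions $L/\Q$ of degree $\ell$ and conductor
at most $X$. When $S$ consists of rational primes, $\OO_{L,S}$ is formed using
the places of $L$ above them.

\begin{thm}[Siksek]\label{thm:cyclic}
Let $A/\Q$ be an abelian variety and $\ell$ a prime for which
\begin{enumerate}[(i)]
\item $A(\Q)=0$;
\item $\cC \ne \emptyset$.
\end{enumerate}
Put $\gamma=\#\cC/\#H$. Then, for every finite set $S$ of rational primes,
\begin{equation}\label{eqn:main}
\frac{\#\{L \in \cF(X) \; : \; (A-0)(\OO_{L,S}) \ne \emptyset\}}{\#\cF(X)}
\;=\; O\left(\frac{1}{(\log X)^{\gamma}}\right)
\qquad \text{as $X \to \infty$.}
\end{equation}
\end{thm}

\noindent\textbf{Remark.}
Hypothesis (ii) holds as soon as $\ell \nmid \#A(\F_p)$ for one prime
$p \equiv 1 \pmod{\ell}$ of good reduction; see \eqref{eqn:frob} below. The
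absolute discriminant of a field in $\cF(X)$ is the $(\ell-1)$-th power of its
conductor \cite[Theorem 3.11]{Washington}, so one may equally well order the
fields by discriminant.

\begin{example}
Let $E/\Q$ be an elliptic curve with $E(\Q)=0$ and surjective mod $\ell$
representation. Then $H=\SL_2(\F_\ell)$, and $H-\cC$ consists of the $\ell^2$
unipotent matrices. Thus \eqref{eqn:main} holds with $\gamma=1-\ell/(\ell^2-1)$.
\end{example}

This note gives a simpler proof of both theorems. The only earlier proof known
to us is the one in \cite{Siksek}. Related uses of total ramification appear in
work of Freitas, Kraus and Siksek \cite{FKS} on the unit equation, and of Viray
and Vogt \cite{VV} on curves of genus at least $2$.

We keep Siksek's plan, which is to prove Theorem~\ref{thm:local} by taking a
trace, and then to count the fields that escape it. In \cite{Siksek} the number
of cyclic fields of each conductor is found by M\"obius inversion, and these
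numbers are summed using Delange's Tauberian theorem. That step needs
Chebotarev's theorem in a form valid on the closed half-plane
$\operatorname{Re}(s) \ge 1$, which rests on the non-vanishing of $L$-functions
on the whole boundary line. The outcome is an asymptotic formula
\cite[Proposition 15]{Siksek}, which we do not reprove, because
\eqref{eqn:main} calls only for two inequalities. We bound the numerator above
by a classical device of Chebyshev type, and the denominator below by comparing
characters of order $\ell$ with ideals of $\Z[\zeta_\ell]$. Each takes a
paragraph. The argument is also uniform in $S$: the proportion in
\eqref{eqn:main} still tends to $0$ if $S$ consists of all primes up to
$X^{o(1)}$.

Our analytic input consists of the following three textbook facts.
\begin{enumerate}[(A)]
\item (Chebyshev \cite[Theorem 415]{HW}.) For $x \ge 1$ we have
$\sum_{p \le x} \log p \le 2x$.
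\item (Dedekind \cite[Chapter 6]{Marcus}.) In the ring of integers of a number
field, the number of non-zero ideals of norm at most $x$ is asymptotic to $cx$
for some $c>0$.
\item (Chebotarev \cite[Section VIII.4]{Lang}.) If $D \subseteq H$ is stable
under conjugation then, for real $1<s\le 2$,
\[
\sum_{\sigma_\fp \in D} \frac{1}{(\Norm\fp)^{s}}
\;=\; \frac{\#D}{\#H} \cdot \log\frac{1}{s-1}+O(1).
\]
Here $\fp$ runs over primes of $k$ unramified in $k(A[\ell])$, and
$\sigma_\fp \in H$ is a Frobenius element at $\fp$.
\end{enumerate}
In fact the case of (C) that we use is a quick consequence of (B), as the last
remark of the paper shows.

Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}. The two
inequalities occupy Section~\ref{sec:counting}, and Section~\ref{sec:cyclic}
deduces Theorem~\ref{thm:cyclic} from them.

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

The argument is Siksek's for Galois extensions. Phrased in terms of embeddings,
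it covers all extensions at once.

Let $\cA$ be the abelian scheme extending $A$ over the local ring of $K$ at
$\fp$. Let $M$ be the Galois closure of $L/K$, let $\fQ$ be a prime of $M$ above
$\fp$, and let $R_L \subset L$ and $R_M \subset M$ be the local rings at $\fP$
and $\fQ$. As $\fP$ is the only prime of $L$ above $\fp$, each of the $m$
embeddings $\tau : L \to M$ over $K$ restricts to a local homomorphism
$R_L \to R_M$. As $\F_\fP=\F_\fp$, the induced map of residue fields is the
inclusion $\F_\fp \subseteq \F_\fQ$, whatever $\tau$ may be.

Therefore, if $Q \in A(L)=\cA(R_L)$ has reduction $\overline{Q} \in A(\F_\fp)$,
then every $\tau(Q) \in \cA(R_M)$ has the same reduction $\overline{Q}$. The sum
$\sum_\tau \tau(Q)$ is fixed by $\Gal(M/K)$, so it lies in $A(K)=0$. Reducing it
modulo $\fQ$ gives $m\overline{Q}=0$, and (ii) forces $\overline{Q}=0$. \qed

\section{Two Bounds for Cyclic Fields}\label{sec:counting}

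Let $\PP_1$ be the set of primes $p \equiv 1 \pmod{\ell}$. For
$\cP \subseteq \PP_1$, let $\cF_\cP(X)$ be the set of fields in $\cF(X)$ that
are unramified at all primes outside $\cP \cup \{\ell\}$. Implied constants in
this section depend on $\ell$ alone.

\begin{prop}\label{prop:count}
The following bounds hold.
\begin{enumerate}[(a)]
\item For every $\cP \subseteq \PP_1$ and $X \ge 3$,
\[
\#\cF_\cP(X) \;\ll\; \frac{X}{\log X} \cdot
\exp\Biggl(\sum_{p \in \cP} \frac{\ell-1}{p^s}\Biggr),
\qquad \text{where } s=1+\frac{1}{\log X}.
\]
\item For all sufficiently large $X$ we have $\#\cF(X) \gg X$.
\end{enumerate}
\end{prop}

\noindent\textbf{Remark.}
Both techniques below are old. Part (a) is proved by the standard argument for
bounding sums of non-negative multiplicative functions; see Hall \cite{Hall},
Halberstam and Richert \cite{HR}, and \cite[Chapter III.3]{Tenenbaum}. Part (b)
is a weak form of Urazbaev's theorem that $\#\cF(X) \sim cX$ (see
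\cite[Section 4]{Siksek}). The link between this count and the zeta function of
$k$ is classical, and appears for $\ell=3$ in \cite{Cohn}.

\medskip

Put $w_\cP(n)=(\ell-1)^t$ if $n$ is a product of $t \ge 0$ distinct primes of
$\cP$, and $w_\cP(n)=0$ otherwise. Let $W_\cP(X)=\sum_{n \le X} w_\cP(n)$. We
omit the subscript when $\cP=\PP_1$.

Primitive Dirichlet characters of order $\ell$ correspond $(\ell-1)$-to-one to
cyclic fields of degree $\ell$. The correspondence preserves conductors, and the
ramified primes are those dividing the conductor \cite[Chapter 3]{Washington}.
A primitive character $\chi$ with $\chi^\ell=1$ is the same thing as a family of
continuous characters $\chi_p : \Z_p^\times \to \langle\zeta_\ell\rangle$,
almost all trivial. There are at most $\ell^2$ choices for $\chi_\ell$, since
$\Z_\ell^\times$ is topologically generated by two elements. For $p \ne \ell$,
the character $\chi_p$ kills the pro-$p$ group $1+p\Z_p$, and so factors through
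$\F_p^\times$. Thus there are $\ell-1$ non-trivial choices for $\chi_p$, all of
conductor $p$, if $p \in \PP_1$, and none otherwise. It follows that only primes
of $\PP_1 \cup \{\ell\}$ ramify in our fields, and that
\begin{equation}\label{eqn:dictionary}
\#\cF_\cP(X) \;\le\; \ell^2 \cdot W_\cP(X), \qquad
(\ell-1) \cdot \#\cF(X) \;\ge\; W(X)-1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:count}(a)]
For squarefree $n \le X$ we have
\[
\log X \;=\; \log\frac{X}{n}+\log n \;\le\; \frac{X}{n}+\sum_{p \mid n}\log p.
\]
Multiply by $w_\cP(n)$ and sum over $n \le X$. In the last term write $n=mp$ and
use $w_\cP(mp) \le (\ell-1)w_\cP(m)$. By (A),
\[
W_\cP(X)\log X \;\le\;
\sum_{m \le X} w_\cP(m)\Biggl(\frac{X}{m}+(\ell-1)\sum_{p \le X/m}\log p\Biggr)
\;\le\; 2\ell X\sum_{m \le X}\frac{w_\cP(m)}{m}.
\]
For $m \le X$ we have $m^{s-1} \le e$, and so
\[
\sum_{m \le X}\frac{w_\cP(m)}{m}
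\;\le\; e\prod_{p \in \cP}\left(1+\frac{\ell-1}{p^s}\right)
\;\le\; e \cdot \exp\Biggl(\sum_{p \in \cP}\frac{\ell-1}{p^s}\Biggr).
\]
Now apply \eqref{eqn:dictionary}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}(b)]
Let $r(n)$ be the number of ideals of $\Z[\zeta_\ell]$ of norm $n$, and let
$R(x)=\sum_{n \le x} r(n)$. By (B) there are $c_1,c_2>0$ with $R(x) \ge c_1x$
for $x \ge 1$, and $R(x) \le c_2x$ for $x>0$. The function $r$ is
multiplicative, and $r(p)=w(p)$ for primes $p \ne \ell$ by the splitting law in
$\Z[\zeta_\ell]$.

Write each $n$ as $ab$, where $a$ is the product of the primes $p \ne \ell$ that
divide $n$ exactly once. Then $r(n)=r(a)r(b)$ and $r(a)=w(a)$. Moreover, $b$
belongs to the set $\cB$ of positive integers that no prime $p \ne \ell$ divides
exactly once. Fewer than $\ell$ prime ideals lie above any $p$, so
$r(p^j) \le (j+1)^\ell$. Hence
\[
\sum_{b \in \cB}\frac{r(b)}{b}
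\;=\; \Biggl(\sum_{j \ge 0}\frac{r(\ell^j)}{\ell^j}\Biggr)
\prod_{p \ne \ell}\Biggl(1+\sum_{j \ge 2}\frac{r(p^j)}{p^j}\Biggr)
\]
converges, the factor at $p$ being $1+O(p^{-2})$. Fix $T \ge 1$ so that the
terms with $b>T$ add up to at most $c_1/(2c_2)$. Separating the $n \le X$ with
$b \le T$ from those with $b>T$, we find for $X \ge 1$ that
\[
c_1X \;\le\; R(X)
\;\le\; R(T)\,W(X)+\sum_{\substack{b \in \cB\\ b>T}} r(b)\,R(X/b)
\;\le\; R(T)\,W(X)+\frac{c_1X}{2}.
\]
Thus $W(X) \gg X$, and \eqref{eqn:dictionary} gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}\label{sec:cyclic}

Adding primes to $S$ can only increase the left side of \eqref{eqn:main}, so we
assume that $A$ has good reduction outside $S$. Take
\[
\cP=\{p \in \PP_1 \; : \; p \in S \text{ or } \ell \mid \#A(\F_p)\}.
\]
Suppose $L \in \cF(X)$ and $(A-0)(\OO_{L,S}) \ne \emptyset$. A prime
$p \ne \ell$ that ramifies in $L$ lies in $\PP_1$, and it ramifies totally
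because $L/\Q$ is Galois of prime degree. By Theorem~\ref{thm:local} it must
lie in $\cP$. So the numerator in \eqref{eqn:main} is at most $\#\cF_\cP(X)$.

Let $p \in \PP_1$ be a prime of good reduction. There are $\ell-1$ primes $\fp$
of $k$ above $p$, all with residue field $\F_p$. Each is unramified in
$k(A[\ell])$, and reduction gives an isomorphism
$A[\ell] \to A(\overline{\F}_p)[\ell]$ that turns $\sigma_\fp$ into the
$p$-power Frobenius \cite[Section 1]{ST}. The fixed points of $\sigma_\fp$
therefore correspond to $A(\F_p)[\ell]$, and so
\begin{equation}\label{eqn:frob}
\ell \mid \#A(\F_p) \quad\Longleftrightarrow\quad \sigma_\fp \notin \cC.
\end{equation}
Put $s=1+1/\log X$. By \eqref{eqn:frob} and (C),
\begin{equation}\label{eqn:primesum}
\sum_{p \in \cP}\frac{\ell-1}{p^s}
\;\le\; \sum_{\sigma_\fp \notin \cC}\frac{1}{(\Norm\fp)^{s}}
+\sum_{p \in S}\frac{\ell-1}{p}
\;=\; (1-\gamma)\log\log X+O(1).
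\end{equation}
Proposition~\ref{prop:count} now gives $\#\cF_\cP(X) \ll X/(\log X)^\gamma$ and
$\#\cF(X) \gg X$. Dividing the first bound by the second yields
\eqref{eqn:main}. \qed

\bigskip

We close with the two supplements promised in the introduction. Neither is
needed for the proof above.

\medskip

\noindent\textbf{Remark} (uniformity in $S$).
Suppose $X$ is large, $3 \le Y \le X$, and all primes in $S$ are at most $Y$.
Then the proportion in \eqref{eqn:main} is $O((\log Y/\log X)^\gamma)$, with a
constant depending only on $A$ and $\ell$. Indeed, apart from the primes of bad
reduction, the sum over $S$ in \eqref{eqn:primesum} is needed only to account
for those $\fp$ of prime norm $p \le Y$ with $\sigma_\fp \in \cC$. Put
$u=1+1/\log Y$, so that $p^{-1} \le p^{-u}+(u-1)p^{-1}\log p$. These $\fp$
contribute at most
\[
\sum_{\sigma_\fp \in \cC}\frac{1}{(\Norm\fp)^{u}}
+\frac{\ell-1}{\log Y}\sum_{p \le Y}\frac{\log p}{p}
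\;=\; \gamma\log\log Y+O(1),
\]
by (C), (A) and partial summation. Since Proposition~\ref{prop:count}(a) is
uniform in $\cP$, the claim follows.

\medskip

\noindent\textbf{Remark} (dispensing with Chebotarev's theorem).
We used (C) only for $\cC$ and its complement. For these sets it follows from
(B) by the method of Kronecker and Frobenius, whose history is told in
\cite{SL}. Consider the assertion
\begin{equation}\label{eqn:mean}
\sum_{\fp}\frac{\phi(\sigma_\fp)}{(\Norm\fp)^{s}}
\;=\; \Biggl(\frac{1}{\#H}\sum_{\sigma \in H}\phi(\sigma)\Biggr)
\log\frac{1}{s-1}+O(1) \qquad (1<s \le 2),
\end{equation}
which is linear in the class function $\phi$ on $H$. For a finite $H$-set
$\Omega$, let $\pi_\Omega(\sigma)$ be the number of fixed points of $\sigma$. If
$\Omega=H/U$, then $\pi_\Omega$ has mean $1$, and $\pi_\Omega(\sigma_\fp)$ is
the number of primes of $F=k(A[\ell])^U$ lying above $\fp$ and having norm
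$\Norm\fp$. For $\phi=\pi_\Omega$ the left side of \eqref{eqn:mean} is thus
$\log\zeta_F(s)+O(1)$ by the Euler product, and this equals
$\log(1/(s-1))+O(1)$ by (B) and partial summation. Splitting into orbits gives
\eqref{eqn:mean} for every $\pi_\Omega$. Taking $\Omega=A[\ell]^j$ for
$j=0,1,2,\dotsc$ gives it for every polynomial in $\pi_{A[\ell]}$. Finally,
$\cC$ is the set where $\pi_{A[\ell]}=1$, so by interpolation the indicator
functions of $\cC$ and $H-\cC$ are such polynomials.

\end{document}
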